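\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\newtheorem{cor}[te]{Corollary}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\o{\omega}
\def\G{\Gamma}
\def\CG{{\mathcal G}}
\def\la{\langle}
\def\ra{\rangle}
\def\tle{\trianglelefteq}
\def\og{\mathop{\mathrm{og}}\nolimits}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf INCOMPARABILITY AND DENSITY IN THE\\[1mm]
HOMOMORPHISM ORDER OF COUNTABLE GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
For countable graphs $G$ and $H$ let $G\leq H$ mean that there is a homomorphism from $G$ to $H$, and let $\CG$ be the resulting partial order. For $G<H$ we prove:

(I) if $G$ is not bipartite, then either $G$ is the largest element of $\CG$ strictly below $H$, or the graphs below $H$ which are incomparable with $G$ contain a copy of $\CG$;

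(II) if $G$ is rayless or the components of $H$ have finite diameter, then the interval $[G,H]$ is a power set algebra or contains a copy of $\CG$.

\noindent
Statement (I) settles the problem of Ne\v set\v ril and Shelah on the incomparability lemma for countable graphs. We also construct a connected rayless graph with no gap below it.
\end{abstract}

\section{Introduction}\label{S1}
Graphs are undirected, loopless and non-empty, and {\it countable} means finite or countably infinite. We write $G\leq H$ iff there is a homomorphism from $G$ to $H$; $G\equiv H$ iff $G\leq H\leq G$; and $G<H$ iff $G\leq H\not\leq G$. Graphs $G$ and $H$ are {\it independent} iff $G\not\leq H\not\leq G$. A graph is {\it rayless} iff it contains no one-way infinite path.

By $\CG$ we denote the partial order of countable graphs modulo $\equiv$; intervals are taken in $\CG$. A pair $G<H$ is a {\it gap} (below $H$) iff no countable graph lies strictly between $G$ and $H$. A class of graphs {\it contains a copy of} $\CG$ iff it has members $Y_\G$, indexed by the countable graphs $\G$, such that
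\begin{equation}\label{EQ1}
\G\leq \G' \;\Leftrightarrow\; Y_\G\leq Y_{\G'} .
\end{equation}
Our starting point is the following Partnership Theorem \cite{NS}.
\begin{te}[Ne\v set\v ril and Shelah]\rm\label{T1}
A countable graph is independent of some countable graph iff it is not bipartite and does not contain $K_\o$.
\end{te}
For finite graphs much more is known. Their order has no gap other than $K_1<K_2$ \cite{Wel}, and each other non-degenerate interval contains a copy of the whole order \cite{FHLN}. By the incomparability lemma, if $G<H$ and $G$ is not bipartite, then $G$ has a {\it partner below} $H$, that is, a graph $Y<H$ independent of $G$ (see \cite{NR}, \cite{HN}). This lemma also holds for graphs of unrestricted cardinality, and Ne\v set\v ril and Shelah \cite[Section 1]{NS} asked whether it holds when all graphs are countable.

One exception is unavoidable. As observed in \cite{NS}, the product of $K_n$ with Henson's universal $K_n$-free graph \cite{Hen} is the largest countable graph strictly below $K_n$, and such a graph has no partner. In the positive direction, Theorem \ref{T1} is the case $H=K_\o$, and \cite[Section 6]{NS} treats graphs $H$ which have no finite core and satisfy a strong connectivity condition. Our main result solves the problem for all $G$ and $H$: the exception above is the only kind.
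\begin{te}\rm\label{T2}
Let $G<H$ be countable graphs, where $G$ is not bipartite. Then the following conditions are equivalent:

(a) there is a countable graph $Y<H$ independent of $G$;

(b) there is a countable graph $X<H$ such that $X\not\leq G$;

(c) the countable graphs $Y<H$ independent of $G$ contain a copy of $\CG$.
\end{te}
The same tools apply to the density problem of \cite{NS}, which asks for a description of the gaps of $\CG$.
\begin{te}\rm\label{T3}
Let $G<H$ be countable graphs.

\noindent
(I) If $G$ is rayless and $H$ is not bipartite, then $[G,H]$ contains a copy of $\CG$.

\noindent
(II) If each component of $H$ has finite diameter, then $[G,H]$ contains a copy of $\CG$ or is isomorphic to $\la P(I),\subset\ra$, for a non-empty countable set $I$. All such sets $I$ occur.
\end{te}
It follows from a construction in \cite{NS} that a connected graph with a gap below it is equivalent to a rayless graph (see Section \ref{S6}). The converse fails.
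\begin{te}\rm\label{T4}
There is a countable connected rayless graph with no gap below it.
\end{te}
We do not obtain a complete description of the gaps, and we do not know whether the assumption on diameters can be removed from (II) of Theorem \ref{T3}.

The main tool, Theorem \ref{T5}, is proved in Section \ref{S3}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6} respectively.

\section{Preliminaries}\label{S2}
$G+H$ and $\sum_i G_i$ denote disjoint unions. The {\it product} $G\times H$ has the vertex set $V(G)\times V(H)$, and $\la u,h\ra$ is adjacent to $\la u',h'\ra$ iff $uu'$ and $hh'$ are edges; both projections are homomorphisms. The {\it odd girth} $\og (G)$ is the length of a shortest odd cycle of $G$, and $\infty$ if $G$ is bipartite. The following elementary observations will be used freely.

- A connected graph maps to a disjoint union iff it maps to one of the summands.

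- A bipartite graph maps to each graph having an edge.

- $G\leq H$ implies $\og(G)\geq \og(H)$.

- Attaching pendant paths to a connected graph having an edge gives an equivalent graph.

- The product of a connected non-bipartite graph and a connected graph having an edge is connected.

- If $O$ is an odd cycle of length $m$ in a graph, then any two vertices at distance $\leq\delta$ from $O$ are joined by walks of all lengths $\geq 2\delta+m$.

A {\it normal order} on a graph is a partial order $\tle$ on its vertices such that there is a least element, the predecessors of each vertex form a finite chain, and adjacent vertices are comparable. In such an order each non-empty set has an infimum. Immediate successors are called {\it children}.
\begin{fac}\rm\label{F1}
(a) In a normal order each connected set of vertices has a least element.

(b) A graph having a normal order without infinite chains is rayless.

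(c) Each countable connected rayless graph has a normal order without infinite chains.
\end{fac}
\dok
(a) Let $s$ be an element of the set with the fewest predecessors. If $t,t'$ are adjacent elements of the set and $s\tle t$, then $t'$ is comparable with $t$, hence with $s$, and so $s\tle t'$. By connectedness $s$ is the least element.

(b) By (a) a ray has a least vertex, the tail after that vertex has a least vertex, and so on. These vertices form an infinite chain.

(c) By Jung's theorem \cite{Jung}, each countable connected graph has a rooted spanning tree whose tree order is normal. An infinite chain would give a ray in this tree.
\kdok
The next fact is a form of the rank lemma from \cite[Section 4]{NS}. Instead of ordinals we use Kurepa's diagonal argument \cite{Kur}.
\begin{fac}\rm\label{F2}
If $X$ and $G$ are countable graphs and $X\not\leq G$, then there is a countable connected rayless graph $R$ such that $R\leq X$ and $R\not\leq G$.
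\end{fac}
\dok
Passing to a component, we assume that $X$ is connected. We enumerate its vertices as $x_0,x_1,\dots$ so that each $x_n$, $n>0$, is adjacent to an earlier vertex. The vertices of $R$ are the homomorphisms $s$ from the subgraphs induced on the finite sets $\{x_i:i<n\}$, $n\geq 0$, to $G$. Since $X\not\leq G$, the vertex $x_{|s|}$ exists for each such $s$. Vertices $s\varsubsetneq t$ are adjacent iff $x_{|s|}x_{|t|}$ is an edge of $X$, and there are no other edges.

The map $s\mapsto x_{|s|}$ witnesses that $R\leq X$. Each $s\neq\emptyset$ is adjacent to one of its proper restrictions, so $R$ is connected. Inclusion is a normal order on $R$, and the union of an infinite chain would be a homomorphism from $X$ to $G$. Thus $R$ is rayless.

Suppose that $f:R\rightarrow G$ is a homomorphism. Let $s_0=\emptyset$ and $s_{n+1}=s_n\cup\{\la x_n,f(s_n)\ra\}$. If $i<n$ and $x_ix_n$ is an edge, then $s_is_n$ is an edge of $R$, so $f(s_i)f(s_n)$ is an edge of $G$. By induction each $s_n$ is a homomorphism, and the recursion produces a homomorphism from $X$ to $G$. A contradiction.
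\kdok
For $k\geq 2$ and $M\in[\o]^\o$, the {\it shift graph} $S_k(M)$ of Erd\H os and Hajnal \cite{EH} has the vertex set $[M]^k$. Its edges join $\{x_1,\dots,x_k\}$ to $\{x_2,\dots,x_{k+1}\}$, for $x_1<\dots<x_{k+1}$ in $M$. We put $S_k=S_k(\o)$.
\begin{fac}\rm\label{F3}
$S_k(M)$ is connected and not bipartite, and $\og(S_k)\geq k/2$.
\end{fac}
\dok
A $k$-set is joined by a path to each $k$-set lying entirely above it, so the graph is connected. By Ramsey's theorem each 2-colouring of $[M]^k$ has a homogeneous $(k+1)$-set and, hence, a monochromatic edge.

Consider a closed walk of length $\ell<k/2$ and the $(\ell+1)$-st element of its first vertex. Each step changes the position of this element by $\pm1$, so it is never dropped. It returns to its original position, and therefore $\ell$ is even.
\kdok

\section{General results}\label{S3}
Multiplication by a sparse graph of large chromatic number is the standard way of proving density and incomparability for finite graphs (see \cite{HN}, \cite{NT}). It requires a chromatic number much larger than the target graph, which is not available when all graphs are countable. The following theorem shows that the method still works for rayless targets.
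\begin{te}\rm\label{T5}
Let $H$ and $R$ be countable graphs, where $R$ is rayless, and let $k\geq 2$. If $S_k\times H\leq R$, then $H\leq R$.
\end{te}
\dok
Let $f:S_k\times H\rightarrow R$ be a homomorphism. Adding to $R$ a vertex adjacent to all the others, we obtain a connected rayless graph. By Fact \ref{F1}(c) we fix on it a normal order $\tle$ without infinite chains. For $M\in[\o]^\o$ and $h\in V(H)$ let
$$
t(M,h)=\inf\{f(u,h):u\in[M]^k\}.
$$
We say that $M$ {\it decides} $h$ iff, for $t=t(M,h)$,

(D1) $t(M',h)=t$, for each $M'\in[M]^\o$;

(D2) $f(u,h)=t$ holds either for all $u\in[M]^k$ or for none;

(D3) the set $\{s\tle t: s \mbox{ is adjacent to } f(u,h)\}$ is the same for all $u\in[M]^k$.
\begin{cla}\rm\label{C1}
For each $h\in V(H)$, each $M\in[\o]^\o$ has an infinite subset deciding $h$.
\end{cla}
\dok
$M'\subset M$ implies $t(M,h)\tle t(M',h)$ and there are no infinite chains, so some infinite subset of $M$ satisfies (D1). Since $t$ has finitely many predecessors, Ramsey's theorem gives a further infinite subset satisfying (D2) and (D3).
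\kdok
Let $V(H)=\{h_0,h_1,\dots\}$. By Claim \ref{C1} there are infinite sets $M_0\supset M_1\supset\cdots$ such that $M_n$ decides $h_n$. We put $t(h_n)=t(M_n,h_n)$, choose $u_n\in[M_n]^k$ and define
$$
\varphi(h_n)=f(u_n,h_n)\in V(R).
$$
A vertex $h$ will be called {\it fixed} if $\varphi(h)=t(h)$, and {\it free} otherwise.

Let $hh'$ be an edge of $H$ and let $M=M_n$, where $n$ is greater than or equal to the indices of $h$ and $h'$. If $h$ is fixed, then by (D2) we have $f(u,h)=t(h)$, for all $u\in[M]^k$. If $h$ is free, then by (D2) all these vertices are strictly above $t(h)$, and by (D1)
\begin{equation}\label{EQ2}
\mbox{the vertices $f(u,h)$, $u\in[M]^k$, do not all lie above one child of $t(h)$.}
\end{equation}
The same applies to $h'$. We show that $\varphi(h)\varphi(h')$ is an edge of $R$.

\vspace{1mm}\noindent
{\it Case 1:} $h$ and $h'$ are fixed. For an edge $uu'$ of $S_k(M)$ the vertices $\varphi(h)=f(u,h)$ and $\varphi(h')=f(u',h')$ are adjacent.

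\vspace{1mm}\noindent
{\it Case 2:} exactly one of them, say $h$, is free. Each $u\in[M]^k$ has a neighbour in $S_k(M)$, so $t(h')$ is adjacent to, and hence comparable with, all $f(u,h)$, $u\in[M]^k$. By (\ref{EQ2}) this implies $t(h')\tle t(h)$. Now (D3) gives that $\varphi(h)$ is adjacent to $t(h')=\varphi(h')$.

\vspace{1mm}\noindent
{\it Case 3:} $h$ and $h'$ are free. For an edge $uu'$ of $S_k(M)$ the vertices $f(u,h)$ and $f(u',h')$ are comparable. Both $t(h)$ and $t(h')$ are below the larger one, so they are comparable too, say $t(h)\tle t(h')$. Then the set $f[\,[M]^k\times\{h,h'\}\,]$ lies strictly above $t(h)$. By Fact \ref{F3} it is connected, so by Fact \ref{F1}(a) it has a least element. Thus it lies above one child of $t(h)$, contrary to (\ref{EQ2}). So this case does not occur.
\kdok
The following statement is known (cf.\ \cite{NR}, \cite{FHLN}); we include a short proof.
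\begin{fac}\rm\label{F4}
For each odd cycle $O$ and each $g\in\o$ there are pairwise independent finite connected graphs $B_n$, $n\in\o$, such that $B_n\leq O$ and $g<\og(B_n)<\infty$.
\end{fac}
\dok
We may assume that $g\geq|O|$. Suppose that $B_i$, $i<n$, are defined, let $R=K_2+\sum_{i<n}B_i$ and take $k>2\max\{g,|R|\}$. Since $\og(R)>|O|$ we have $O\not\leq R$ and, by Theorem \ref{T5}, $S_k\times O\not\leq R$. As $R$ is finite, by compactness there is a finite connected subgraph $B_n$ of $S_k\times O$ such that $B_n\not\leq R$. Then $B_n\leq O$, $B_n$ is not bipartite and $B_n\not\leq B_i$, for $i<n$. By Fact \ref{F3}, $\og(B_n)\geq k/2$, which exceeds $g$ and $\og(B_i)$. Thus $B_i\not\leq B_n$.
\kdok
Next we describe a variant of the usual replacement construction (see \cite{HN}). A {\it labelled digraph} $D$ is a countable set together with a set of {\it arcs} $\la x,n,y\ra$, where $x,y\in D$ and the {\it label} $n$ is a positive integer; loops are allowed. Homomorphisms preserve arcs and their labels, and $D\leq D'$ has the obvious meaning.

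Let $\Psi(D)$ be the following properly coloured graph. The elements of $D$ have colour 0, and each arc $\la x,n,y\ra$ is replaced by a new path from $x$ to $y$ whose inner vertices have the colours
$$
1,\;\underbrace{2,3,4,\;\dots,\;2,3,4}_{n\ \mathrm{times}},\;5 .
$$
Fix pairwise independent finite connected non-bipartite graphs $B_0,\dots,B_5$, each with a distinguished vertex, its {\it root}. Let $d=\max_{i\leq 5}|B_i|$ and fix $L>2d$. The graph $\Phi(D)$ is obtained from $\Psi(D)$ as follows. To each vertex $v$ of colour $i$ we attach a copy $B(v)$ of $B_i$ with the root $v$, called a {\it marker}. Each edge of $\Psi(D)$ is replaced by a path of length $L$, called a {\it link}.
\begin{te}\rm\label{T6}
(a) Each homomorphism $D\rightarrow D'$ extends to a homomorphism $\Phi(D)\rightarrow\Phi(D')$.

(b) Let $W$ be either $\Phi(D')$, or a graph obtained from $\Phi(D')+Z$, where $\og(Z)>d$, by joining some roots to vertices of $Z$ by new links of length $L$. Then $\Phi(D)\leq W$ implies $D\leq D'$.
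\end{te}
\dok
(a) is evident.

(b) Let $f:\Phi(D)\rightarrow W$ be a homomorphism and $v$ a vertex of $\Psi(D)$. The image $f[B(v)]$ is connected, has at most $d$ vertices and contains an odd cycle. This cycle is too short to use a link or to lie in $Z$, so it lies in a marker $B(e(v))$. Hence $f[B(v)]$ is contained in the set of vertices at distance $<d$ from $B(e(v))$. That set induces the marker with some pendant paths, so $B(v)\leq B(e(v))$. By independence, $v$ and $e(v)$ have the same colour.

If $vv'$ is an edge of $\Psi(D)$, then $e(v)\neq e(v')$, because their colours differ. The distance between the markers $B(e(v))$ and $B(e(v'))$ is at most $L+2d<2L$. So a shortest path between them traverses exactly one link, which means that $e(v)e(v')$ is an edge of $\Psi(D')$. Thus $e:\Psi(D)\rightarrow\Psi(D')$ is a colour preserving homomorphism.

Consider the path replacing an arc $\la x,n,y\ra$ of $D$. Its vertex of colour 1 is sent to the first inner vertex of the path replacing some arc of $D'$ which starts at $e(x)$. For each colour $i\in\{1,\dots,5\}$, the colours which can follow $i$ on such paths differ from those which can precede it. So the image never turns back, and it runs through a path with the same sequence of colours. Hence $\la e(x),n,e(y)\ra$ is an arc of $D'$.
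\kdok
The last theorem of this section provides all the copies of $\CG$ which we need.
\begin{te}\rm\label{T7}
Let $C$ be a countable connected non-bipartite graph.
\begin{itemize}
\item[(A)] For each $g\in\o$ there are countable connected graphs $Y_\G$ satisfying (\ref{EQ1}) and such that
\begin{itemize}
\item[(i)] $Y_\G\leq C$ and $\og(Y_\G)>g$,
\item[(ii)] $Y_\G\not\leq R$, for each countable rayless graph $R$ such that $C\not\leq R$.
\end{itemize}
\item[(B)] If $C$ has finite diameter and $R<C$ is a countable connected rayless graph having an edge, then the countable connected graphs $W$ satisfying $R\leq W\leq C$ contain a copy of $\CG$.
\end{itemize}
\end{te}
\dok
Let $O$ be an odd cycle of length $m$ in $C$. Let $N=V(C)$, if $C$ has finite diameter, and $N=V(O)$ otherwise. In both cases there is $\delta\in\o$ such that $N$ lies within distance $\delta$ of $O$. We take $B_0,\dots,B_5$ from Fact \ref{F4}, so that $d>g$, and choose $L>\max\{2d,\,2\delta+m\}$ and $k>2d$. The graph $Z=S_k\times C$ is connected and, by Fact \ref{F3}, $\og(Z)>d$.

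For a countable graph $\G$ let $\G^+$ be the labelled digraph on $V(\G)\cup\{*\}$ with the arcs $\la v,1,w\ra$ and $\la w,1,v\ra$, for the edges $vw$ of $\G$, and $\la *,2,v\ra$, for $v\in V(\G)$. Each homomorphism $\G^+\rightarrow\G'^+$ fixes $*$ and maps $V(\G)$ into $V(\G')$, so $\G^+\leq\G'^+$ iff $\G\leq\G'$. There is $\rho\in\o$, not depending on $\G$, such that $\Phi(\G^+)$ lies within distance $\rho$ of $*$.

The graph $Y_\G$ is obtained from $Z$ by adding, for each $z\in V(S_k)\times N$, a new copy $\Phi_z$ of $\Phi(\G^+)$ and a link of length $L$ from $z$ to the vertex $*$ of $\Phi_z$. Clearly $Y_\G$ is countable and connected.
\begin{cla}\rm\label{C2}
(a) If $\G\leq\G'$, then some homomorphism $Y_\G\rightarrow Y_{\G'}$ is the identity on $Z$.

(b) If $\Phi(\G^+)\leq Y_{\G'}$, then $\G\leq\G'$.
\end{cla}
\dok
(a) follows from Theorem \ref{T6}(a). In (b), by Theorem \ref{T6}(b), $\G^+$ maps to a disjoint union of copies of $\G'^+$ and, hence, to $\G'^+$.
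\kdok
(A) Claim \ref{C2} gives (\ref{EQ1}). We map $Z$ to $C$ by the projection and each marker into $O$. Then the ends of each link are sent to $N$. Any two vertices of $N$ are joined by a walk of length $L$, so this map extends to a homomorphism $Y_\G\rightarrow C$. An odd cycle of $Y_\G$ lies in a marker, lies in $Z$ or contains a link; in each case it is longer than $g$. Thus (i) holds. Since $Z$ is a subgraph of $Y_\G$, (ii) follows from Theorem \ref{T5}.

(B) Now $N=V(C)$. Let $W_\G$ be obtained from $Y_\G+R$ by joining a vertex $z_0$ of $Z$ to a vertex $r_0$ of $R$ by a new path $P$ of length $L+\rho+1$. Here $z_0$ and $r_0$ do not depend on $\G$. Any two vertices of $C$ are joined by a walk of this length, so $R\leq W_\G\leq C$. By Claim \ref{C2}(a), $\G\leq\G'$ implies $W_\G\leq W_{\G'}$.

Conversely, let $f:W_\G\rightarrow W_{\G'}$ be a homomorphism. The graph $R\cup P$ is rayless and equivalent to $R$, so $C\not\leq R\cup P$. By Theorem \ref{T5} we have $Z\not\leq R\cup P$ and, hence, $f(z)\in Y_{\G'}$, for some vertex $z$ of $Z$. The copy $\Phi_z$ lies within distance $L+\rho$ of $z$, so $f$ maps it into $Y_{\G'}\cup(P-r_0)$. This graph is equivalent to $Y_{\G'}$, and Claim \ref{C2}(b) gives $\G\leq\G'$.
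\kdok

\section{Partners below a graph}\label{S4}
\noindent{\bf Proof of Theorem \ref{T2}.}
The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (b) are trivial.

(b) $\Rightarrow$ (c). By Fact \ref{F2} there is a countable rayless graph $R\leq X$ such that $R\not\leq G$. Since $G$ has an edge, $R$ is not bipartite. From $H\not\leq X$ we get $H\not\leq R$, so $H$ has a component $C$ such that $C\not\leq R$. Since $R$ has an edge, $C$ is not bipartite. We have two cases.

\vspace{1mm}\noindent
{\bf Case I:} $G\leq R$. Let $Y_\G$ be the graphs given by Theorem \ref{T7}(A) for $C$ and $g=\og(G)$. By (i) we have $Y_\G\leq H$ and $G\not\leq Y_\G$. By (ii) we have $Y_\G\not\leq R$ and, hence, $Y_\G\not\leq G$.

\vspace{1mm}\noindent
{\bf Case II:} $G\not\leq R$. Let $G_0$ be a component of $G$ such that $G_0\not\leq R$; it is not bipartite. Let $Y_\G$ be the graphs given by Theorem \ref{T7}(A) for $C$ and $g=\og(G_0)$, and consider the graphs $R+Y_\G\leq H$. The connected graph $G_0$ maps neither to $R$ nor to $Y_\G$, so $G\not\leq R+Y_\G$. Since $R\not\leq G$ we have $R+Y_\G\not\leq G$. Finally, $Y_\G$ is connected and $Y_\G\not\leq R$, so $R+Y_\G\leq R+Y_{\G'}$ iff $Y_\G\leq Y_{\G'}$ iff $\G\leq\G'$.

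\vspace{1mm}
In both cases we have a copy of $\CG$ consisting of graphs $Y\leq H$ independent of $G$. Since $G\leq H$ and $G\not\leq Y$, we have $H\not\leq Y$, that is $Y<H$.
\kdok
\begin{cor}\rm\label{K1}
If a countable graph $H$ is not equivalent to a connected rayless graph, then (c) of Theorem \ref{T2} holds for each countable non-bipartite graph $G<H$.
\end{cor}
\dok
By Fact \ref{F2} there is a connected rayless graph $R\leq H$ such that $R\not\leq G$. By the assumption $R<H$, so (b) of Theorem \ref{T2} holds.
\kdok
For $H=K_\o$ this strengthens Theorem \ref{T1}: the countable partners of a non-bipartite countable graph without $K_\o$ contain a copy of $\CG$.

\section{Intervals of $\CG$}\label{S5}
\noindent{\bf Proof of Theorem \ref{T3}.}
First we note that for connected graphs $Y,Y'\not\leq G$
\begin{equation}\label{EQ3}
G+Y\leq G+Y'\;\Leftrightarrow\; Y\leq Y' .
\end{equation}

(I) The graph $G+K_2$ is rayless and equivalent to $G$ or to $K_2$, so $H\not\leq G+K_2$. Let $C$ be a component of $H$ such that $C\not\leq G+K_2$; it is not bipartite. The graphs $Y_\G$ given by Theorem \ref{T7}(A) for $C$ do not map to $G$. By (\ref{EQ3}), the graphs $G+Y_\G$ form a copy of $\CG$ in $[G,H]$.

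(II) We distinguish two cases.

\vspace{1mm}\noindent
{\it Case 1:} $X<C$, for some component $C$ of $H$ and some countable connected graph $X\not\leq G$. By Fact \ref{F2} there is a connected rayless graph $R\leq X$ such that $R\not\leq G$. Then $R$ has an edge and $R<C$, so $C$ is not bipartite. Theorem \ref{T7}(B) gives a copy of $\CG$ consisting of connected graphs $W_\G$ such that $R\leq W_\G\leq C$. They do not map to $G$ and, by (\ref{EQ3}), the graphs $G+W_\G$ form a copy of $\CG$ in $[G,H]$.

\vspace{1mm}\noindent
{\it Case 2:} otherwise. Let $I$ be a set of representatives, modulo $\equiv$, of the components of $H$ which do not map to $G$. Since Case 1 fails, the members of $I$ are pairwise independent, and each countable connected graph $X\leq H$ either maps to $G$ or is equivalent to a member of $I$. For $J\subset I$ let $G_J=G+\sum_{C\in J}C$. Then $G_J\leq G_{J'}$ iff $J\subset J'$. Considering the components of a graph $Y\in[G,H]$, we see that $Y\equiv G_J$, where $J=\{C\in I:C\leq Y\}$. Thus $[G,H]\cong\la P(I),\subset\ra$.

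\vspace{1mm}
It remains to realize a given non-empty set $I\subset\o$. By a theorem of Cherlin, Shelah and Shi \cite{CSS}, for each finite connected graph $F$ having an edge there is a countable graph $U_F$ such that, for countable $X$, we have $X\leq U_F$ iff $F\not\leq X$. Hence $F^-=U_F\times F$ is the largest countable graph strictly below $F$. We take the graphs $B_n$ from Fact \ref{F4} and put $G=\sum_{n\in I}B_n^-$ and $H=\sum_{n\in I}B_n$. No $B_n$, $n\in I$, maps to $G$, and each countable $X<B_n$ does. So Case 2 applies and $[G,H]\cong\la P(I),\subset\ra$.
\kdok

\section{A rayless graph with no gap below it}\label{S6}
Let $H$ be connected and let $G<H$ be a gap. If $X<H$ is countable, then $G\leq G+X<H$. Therefore
\begin{equation}\label{EQ4}
X\leq G, \mbox{ for each countable graph } X<H .
\end{equation}
In particular, the rayless graph $R\leq H$, $R\not\leq G$, given by Fact \ref{F2} is equivalent to $H$. Theorem \ref{T4} says that this necessary condition is not sufficient.

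\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{T4}.}
Let $p_n$, $q_n$ and $e_n$, $n\in\o$, be distinct labels. The labelled digraph $D$ has the elements $a$, $c_{n,i}$ and $x_{n,i,j}$, where $n,i\in\o$ and $j\geq i$. Its arcs are
$$
\begin{array}{ll}
\la a,p_n,a\ra \mbox{ and } \la a,q_n,c_{n,i}\ra, & \\[1mm]
\la c_{n,i},e_j,a\ra, & \mbox{for } j<i,\\[1mm]
\la c_{n,i},e_j,x_{n,i,j}\ra \mbox{ and } \la x_{n,i,j},p_n,x_{n,i,j}\ra, & \mbox{for } j\geq i .
\end{array}
$$
Let $H=\Phi(D)$, for any admissible choice of $B_0,\dots,B_5$ and $L$. The graph $H$ is countable and connected. Each component of $H-B(a)$ is finite, or falls into finite components after the removal of one marker $B(c_{n,i})$. Since markers are finite, $H$ is rayless.

For $n\in\o$ let $D_n$ be obtained from $D$ by deleting the loops at the elements $x_{n,i,i}$, $i\in\o$, and identifying all these elements to a single element $x$. For $S\varsubsetneq\o$ let $X_S$ be obtained from disjoint copies of $D_n$, $n\not\in S$, by identifying their elements $x$ and adding the loops $\la x,p_n,x\ra$, $n\in S$.
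\begin{cla}\rm\label{C3}
For each $S\varsubsetneq\o$ we have

(a) $X_S\leq D$;

(b) $D\not\leq X_S$;

(c) $D\leq X_S\cup\{\la x,p_n,x\ra\}$, for each $n\not\in S$.
\end{cla}
\dok
(a) We send $x$ to $a$, which has all the loops. In the copy of $D_n$ we send $c_{n,i}$ to $c_{n,i+1}$ and $x_{n,i,j}$, $j>i$, to $x_{n,i+1,j}$. Each remaining element is sent to its original in $D$. The arc $\la c_{n,i},e_i,x\ra$ goes to the arc $\la c_{n,i+1},e_i,a\ra$, and the other arcs are clearly preserved.

(b) Suppose that $f:D\rightarrow X_S$ is a homomorphism. Arcs labelled $q_0$ start only at the copies of $a$, so $f(a)$ is the element $a$ of the copy of $D_n$, for some $n\not\in S$. Then $f(c_{n,0})$ is the element $c_{n,i}$ of that copy, for some $i$. The only arc labelled $e_i$ which starts there ends at $x$, so $f(x_{n,0,i})=x$. But $x$ has no loop labelled $p_n$. A contradiction.

(c) With this loop added, the copy of $D_n$ contains a quotient of $D$.
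\kdok
Suppose that $G<H$ is a gap. By Claim \ref{C3}(a),(b) and Theorem \ref{T6} we have $\Phi(X_S)<H$, for each $S\varsubsetneq\o$. So, by (\ref{EQ4}), there are homomorphisms $f_S:\Phi(X_S)\rightarrow G$. The marker $B(x)$ is finite and $G$ is countable, hence there are $S\neq T$ such that $f_S$ and $f_T$ agree on $B(x)$. We may assume that there is $n\in T\setminus S$.

The graph $\Phi(X_S\cup\{\la x,p_n,x\ra\})$ consists of $\Phi(X_S)$ and the part coding the new loop. That part is a subgraph of $\Phi(X_T)$ and is attached to $\Phi(X_S)$ only at $x$. Using $f_S$ on $\Phi(X_S)$ and $f_T$ on the new part, we map the whole graph to $G$. By Claim \ref{C3}(c) and Theorem \ref{T6}(a) we obtain $H\leq G$. A contradiction.
\hfill $\Box$

\footnotesize
\begin{thebibliography}{99}
\bibitem{CSS}
G.\ Cherlin, S.\ Shelah, N.\ Shi, Universal graphs with forbidden subgraphs and algebraic closure, Adv.\ in Appl.\ Math.\ 22 (1999) 454--491.
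\bibitem{EH}
P.\ Erd\H os, A.\ Hajnal, On chromatic number of infinite graphs, in: Theory of Graphs (Tihany, 1966), Academic Press, New York, 1968, 83--98.
\bibitem{FHLN}
J.\ Fiala, J.\ Hubi\v cka, Y.\ Long, J.\ Ne\v set\v ril, Fractal property of the graph homomorphism order, European J.\ Combin.\ 66 (2017) 101--109.
\bibitem{HN}
P.\ Hell, J.\ Ne\v set\v ril, Graphs and Homomorphisms, Oxford University Press, Oxford, 2004.
\bibitem{Hen}
C.\ W.\ Henson, A family of countable homogeneous graphs, Pacific J.\ Math.\ 38 (1971) 69--83.
\bibitem{Jung}
H.\ A.\ Jung, Wurzelb\"aume und unendliche Wege in Graphen, Math.\ Nachr.\ 41 (1969) 1--22.
\bibitem{Kur}
G.\ Kurepa, Ensembles ordonn\'es et leurs sous-ensembles bien ordonn\'es, C.\ R.\ Acad.\ Sci.\ Paris 242 (1956) 2202--2203.
\bibitem{NR}
J.\ Ne\v set\v ril, V.\ R\"odl, Chromatically optimal rigid graphs, J.\ Combin.\ Theory Ser.\ B 46 (1989) 133--141.
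\bibitem{NS}
J.\ Ne\v set\v ril, S.\ Shelah, On the order of countable graphs, European J.\ Combin.\ 24 (2003) 649--663; arXiv:math/0404319.
\bibitem{NT}
J.\ Ne\v set\v ril, C.\ Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), J.\ Combin.\ Theory Ser.\ B 80 (2000) 80--97.
\bibitem{Wel}
E.\ Welzl, Color-families are dense, Theoret.\ Comput.\ Sci.\ 17 (1982) 29--41.
\end{thebibliography}
\end{document}
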